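\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{\Large\bf Time-changed Brownian motion generates a Loewner curve:\\ trees and spacefilling hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi, Lind and Starnes showed that a Brownian motion time-changed by an inverse subordinator does not generate a simple Loewner curve, provided the Laplace exponent is regularly varying with index $\alpha\in(0,1)$. Under the same hypothesis, we prove that it does generate a continuous curve, and that the hull is exactly the range of this curve. The curve has double points in every time interval on which the time change is not constant. We also find a sharp phase transition: an integral test decides whether the hull is a tree of zero area or has interior points. For an inverse $\alpha$-stable subordinator, the curve is spacefilling if and only if $\alpha>1/2$.\par\vspace{3mm}

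\noindent\textit{key words:} Loewner evolution, trace, inverse subordinator, spacefilling curve, phase transition
\end{abstract}

\section{Introduction}

The Schramm--Loewner Evolution SLE$_\kappa$ is the family of hulls in the upper halfplane $\HH$ driven by $\sqrt\kappa B_t$, where $B$ is a standard Brownian motion. These hulls are generated by a continuous curve, called the trace \cite{RS,LSW}, which is simple for $\kappa\le4$ and spacefilling for $\kappa\ge8$. A general continuous driving function need not have a trace. See \cite{PS2} for examples and for the topology of such hulls.

Kobayashi, Lind and Starnes \cite{KLS} studied the driving function $\lambda(t)=\kappa B_{E_t}$, where $E$ is the inverse of a driftless subordinator $D$ independent of $B$. They assumed that the Laplace exponent $\psi$ of $D$ is regularly varying at $\infty$ with index $\alpha\in(0,1)$. Their main theorem says that, for every $\kappa>0$, almost surely $\lambda$ does not generate a simple curve. It leaves open whether there is a curve at all, and what the hulls $K_t$ look like.

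Our main result answers these questions for the whole class considered in \cite{KLS}. Set
\[
I=\int_0^{1/2}\Big(\int_y^1\psi(x^{-2})\dd x\Big)^{-1}\frac{\mathrm dy}{y}.
\]
Recall that a \emph{dendrite} is a compact, connected, locally connected set containing no Jordan curve.

\begin{thm}\label{main}
Let $E$ be the inverse of a driftless subordinator whose Laplace exponent is regularly varying at $\infty$ with index $\alpha\in(0,1)$. Let $B$ be an independent Brownian motion, let $\kappa>0$, and let $\lambda(t)=\kappa B_{E_t}$. Almost surely the following hold.
\begin{enumerate}
\item[(a)] The function $\lambda$ generates a continuous curve $\gamma$, and $K_t=\gamma[0,t]$ for all $t$. If $\alpha\ne1/2$, then $\gamma$ is locally H\"older continuous.
\item[(b)] For every $t>0$, the set $\gamma[0,t]$ contains a real neighborhood of $0$. The curve is injective on a time interval if and only if $E$ is constant there.
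\item[(c)] If $I=\infty$, then every $K_t$ is a dendrite of zero area. If $I<\infty$, then $K_t$ has nonempty interior for every $t>0$.
\end{enumerate}
\end{thm}

We call a curve \emph{spacefilling} if its range has nonempty interior. Part (c) shows that although there is no transition to spacefilling in $\kappa$, there is one in the time change.

\begin{cor}\label{stable}
Let $E$ be the inverse of a stable or tempered stable subordinator of index $\alpha$. For every $\kappa>0$, almost surely $\gamma$ traces a dendrite if $\alpha\le1/2$ and is spacefilling if $\alpha>1/2$.
\end{cor}

To prove Theorem \ref{main}, we show that the inverse Loewner maps are equicontinuous (Theorem \ref{equi}). For $\alpha\neq1/2$ this follows from derivative bounds. As in \cite{RS}, these come from supermartingales. The idea of obtaining them from the forward flow and Koebe's theorem is taken from Margarint, Shekhar and Yuan \cite{MSY,Yuan}. At index $1/2$ both phases occur, and our derivative bounds need not be integrable. There we prove that the flow is unlikely to bring the two sides of a half-annulus together (Proposition \ref{separation}), and we apply this at a small number of places and times.

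The closest results on existence of the trace concern semimartingale drivers \cite{FS,MSY}. In \cite{MSY} the quadratic variation must have a bounded density that stays on one side of $8$. Our driver is a continuous martingale with singular quadratic variation $\kappa^2E_t$, so those results do not apply. For L\'evy drivers, see \cite{CR,PS1} for traces and \cite{GW} for a transition in the area of the hull. Our hulls are compositions of slit maps, as in the Hastings--Levitov model \cite{HL}, and the test $I<\infty$ has the form of Grey's extinction condition for branching processes \cite{Grey}. We do not settle whether the trace exists for every subordinator without regular variation.

Section \ref{background} collects facts about the Loewner equation and the time change. Section \ref{estimates} contains the derivative bounds and the separation estimate. In Section \ref{curves} we prove Theorem \ref{main} and give examples.

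\section{Background}\label{background}

\subsection{Loewner Equation}

Let $\lambda$ be continuous with $\lambda(0)=0$, and let $g_t$ solve
\[
\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z\in\overline\HH .
\]
Let $T_z$ be the time at which $g_t(z)-\lambda(t)$ reaches $0$. The hull is $K_t=\{z\in\overline\HH:T_z\le t\}$, and $f_t=g_t^{-1}$ maps $\HH$ conformally onto $\HH\setminus K_t$. The trace is $\gamma(t)=\lim_{y\downarrow0}f_t(\lambda(t)+iy)$, when this limit exists and is continuous. The maps $g_{s+t}\circ f_s$ form the chain driven by $\lambda(s+\cdot)$. With $\varrho=\sqrt t+\sup_{[0,t]}|\lambda|$, we have the standard bounds \cite[Sections 3.4 and 4.1]{Lawler}
\begin{equation}\label{size}
K_t\subset\{|z|\le C\varrho\},\qquad |f_t(w)-w|\le C\varrho,\qquad |f_t'(w)|\le2\ \text{ for }|w|\ge C\varrho .
\end{equation}

\begin{lemma}\label{criterion}
If $\{f_t:t\le t_0\}$ is uniformly equicontinuous on $\HH$, then the trace exists on $[0,t_0]$ and $K_t=\gamma[0,t]$ there.
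\end{lemma}

\begin{proof}
The map $(t,w)\mapsto f_t(w)$ extends continuously to $[0,t_0]\times\overline\HH$, so $\gamma(t)=f_t(\lambda(t))$ is continuous. If $0<T_z\le t_0$, letting $t\uparrow T_z$ in $z=f_t(g_t(z))$ gives $z=\gamma(T_z)$. Conversely, if $\gamma(t)\notin K_t$, then continuity of $g_t$ gives $g_t(\gamma(t))=\lambda(t)$, which is impossible.
\end{proof}

In time $H^2/4$, the driver $0$ grows the slit $[0,iH]$ and the map $\varphi_H(z)=\sqrt{z^2+H^2}$. Suppressing $H$ from the notation, put
\[
m(z)=\min\{H,H^2/|z|\},\qquad j(x)=\tfrac12\log(1+H^2/x^2).
\]
Since $\varphi_H(z)-z=H^2/(\varphi_H(z)+z)$ and $|(\varphi_H^{-1})'(w)|\le C(1+\sqrt{H/\im w})$,
\begin{equation}\label{slit1}
|\varphi_H(z)-z|\le m(z),\qquad |\varphi_H^{-1}(w)-\varphi_H^{-1}(w')|\le C\big(|w-w'|+\sqrt{H|w-w'|}\big).
\end{equation}
Write $z=x+iy$ and $\varphi_H(z)=\tilde z=\tilde x+i\tilde y$, and set
\[
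J=\log(y/\tilde y),\qquad \Gamma=\frac{\tilde y}{y|\varphi_H'(z)|}=e^{-J}\frac{|\tilde z|}{|z|}\le1 .
\]
The real and imaginary parts of $\tilde z^2=z^2+H^2$ give
\begin{equation}\label{slit2}
|x|\le|\tilde x|\le\sqrt{x^2+H^2},\qquad 0\le J\le j(x).
\end{equation}
With $z_t=\sqrt{z^2+4t}$, the quantities $J$ and $-\log\Gamma$ are the integrals over $[0,H^2/4]$ of $2|z_t|^{-2}$ and $4(\im z_t)^2|z_t|^{-4}$. Hence $J\le CH^2/|z|^2$ for $H\le|z|/2$, and for all $H$,
\begin{equation}\label{slit3}
J\ge c\min\{1,H^2/|z|^2\},\qquad 1-\Gamma^2\ge c\,\frac{y^2}{|z|^2}\min\{1,H^2/|z|^2\}.
\end{equation}

\subsection{Subordinators and Random Slit Maps}

Let $\nu$ be the L\'evy measure of $D$, so that $\psi(u)=\int(1-e^{-ux})\nu(\mathrm dx)$, and let $E_t=\inf\{s:D_s>t\}$. Our hypothesis forces $\nu$ to be infinite, so $E$ is continuous.

We make two reductions. First, replacing $(B_s,D_s)$ by $(\kappa B_{s/\kappa^2},D_{s/\kappa^2})$ divides $\psi$ by a constant, so we take $\kappa=1$. Second, we delete the jumps of $D$ larger than $1/4$. This changes $\psi$ by a bounded function, and so affects neither $\alpha$ nor the finiteness of $I$. On bounded time intervals, the original chain is a finite concatenation of single slits and pieces of independent copies of the new chain, and the two chains agree for small times. Equicontinuity, H\"older continuity and zero area survive concatenation. It therefore suffices to treat the new chain.

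A jump $\Delta D_s$ grows a slit of height $H=2\sqrt{\Delta D_s}\le1$ at $B_s$. These heights form a Poisson point process, whose intensity we denote by $\mu$. Define
\[
a(x)=\int j(x)\,\mu(\mathrm dH),\qquad \Phi(y)=\int_y^\infty a(x)\dd x,\qquad \delta(y)=\frac{ya(y)}{\Phi(y)} .
\]
We use the Karamata, monotone density and Potter theorems \cite[Chapter 1]{BGT}. As $x\downarrow0$, both $\mu(x,1]$ and $a(x)$ are asymptotic to constant multiples of $\psi(x^{-2})$, and $xa'(x)/a(x)\to-2\alpha$. As $x\to\infty$, we have $a(x)\asymp x^{-2}$. In particular, $I<\infty$ if and only if $\int_0^1\mathrm dy/(y\Phi(y))<\infty$. For each $\xi\in[0,2\alpha)$,
\begin{equation}\label{karamata}
\int\min\{(H/x)^2,(H/x)^\xi\}\,\mu(\mathrm dH)\asymp a(x),\qquad x>0 .
\end{equation}
The function $-xa'(x)/a(x)$ is continuous, takes values in $(0,2]$, and has positive limits at $0$ and $\infty$. Thus $x^2a(x)$ is nondecreasing, so that $\delta\le1$, and we may fix $0<p<\min\{\alpha,1/2\}$ such that $x^pa(x)$ is nonincreasing. If $\alpha\ge1/2$, then as $y\downarrow0$,
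\begin{equation}\label{delta}
\delta(y)\to2\alpha-1,\qquad \frac{y\delta'(y)}{\delta(y)}=1+\frac{ya'(y)}{a(y)}+\delta(y)\to0 .
\end{equation}
Whenever $\max\{0,2\alpha-1\}<\xi<1$, the integral $\int H^{1+\xi}\mu(\mathrm dH)$ is finite, and so
\begin{equation}\label{power}
a(x)\le C|x|^{-1-\xi},\qquad \int m(x)\,\mu(\mathrm dH)\le C|x|^{-\xi}.
\end{equation}
We fix one such exponent in $[3/4,1)$ and call it $\beta$.

We will mostly use the clock of the Brownian motion. Put
\[
G_s=g_{D_s},\qquad F_{s,t}=G_s\circ G_t^{-1}\quad(s\le t),\qquad F_t=F_{0,t}.
\]
Fix $T,A\ge1$. Constants may depend on $T$, $A$ and $\mu$. Let $\Omega_A$ be the event that $\sqrt{D_T}+\sup_{[0,T]}|B|\le c_0A$. By \eqref{size} and the Schwarz lemma, we can choose an absolute constant $c_0\le1$ so that on $\Omega_A$, for $s\le t\le T$,
\begin{equation}\label{OmegaA}
|F_{s,t}(w)-w|\le A,\qquad |F_{s,t}'(w)|\le1+\frac A{\im w},\qquad |F_{s,t}'(w)|\le2\ \text{ for }|w|\ge A .
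\end{equation}
Since $\P(\Omega_A)\to1$ as $A\to\infty$, almost sure statements need only be proved on $\Omega_A$.

For $z\in\HH$, let $Z_s=X_s+iY_s=G_s(z)-B_s$ and $\Upsilon_s=Y_s/|G_s'(z)|$. Because $D$ has no drift, $Z$ is the sum of $z-B$ and the jumps $Z\mapsto\varphi_H(Z)$. The processes $Y$ and $\Upsilon$ change only by jumps, at which they are multiplied by $e^{-J}$ and $\Gamma$. The \emph{drift} of a function of these processes is, as in It\^o's formula, half its second derivative in $x$ plus the $\mu$-integral of its jump. Let $\sigma_y=\inf\{s:Y_s\le y\}$. Then $z\in K_{D_s}$ exactly when $\sigma_y\le s$ for all $y>0$.

\begin{lemma}\label{occupation}
Suppose that, up to a stopping time $\sigma\le\tau$, the process $X$ is the sum of $X_0-B$ and jumps at the slit times that preserve its sign and satisfy $|X_-|\le|X|\le\sqrt{X_-^2+H^2}$. Let $\Pi_s$ be the sum of $m(X_-)$ over the slits up to time $s$. For measurable $k\ge0$,
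\[
\E\int_0^\sigma k(|X_s|)\dd s\le C\sqrt\tau\int_0^\infty k(x)\dd x,\qquad \E\,\Pi_\sigma\le C\tau^{1-\beta/2}.
\]
\end{lemma}

\begin{proof}
Since $|X|$ is a submartingale, $\E(|X_\sigma|-|X_0|)^2\le\E X_\sigma^2-X_0^2\le C\tau$. It suffices to treat continuous integrable $k$. Apply It\^o's formula to an even function $U$ with $U''(x)=2k(|x|)$. The jumps of $U(X)$ are nonnegative and $|U'|\le2\int_0^\infty k$, which gives the first bound. By \eqref{power}, $\E\,\Pi_\sigma\le C\,\E\int_0^\sigma|X_s|^{-\beta}\mathrm ds$. Splitting at $|X_s|=\sqrt\tau$ gives the second.
\end{proof}

In particular, almost surely no slit arrives when $X=0$, so $Y_{\sigma_y}>0$.

\section{Estimates for the Flow}\label{estimates}

\subsection{Derivative Bounds}

We begin with two estimates for a single point. Let $a_y(x)=a(x)$ for $|x|\ge y$, and let $a_y(x)=a(y)(y/|x|)^p$ for $|x|<y$. This function increases as $y$ decreases, and $\Phi(y)\le\int_0^\infty a_y\le3\Phi(y)$. At $z=x+iy$,
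\begin{equation}\label{Jbound}
\int(e^{pJ}-1)\,\mu(\mathrm dH)\le Ca_y(x).
\end{equation}
For $|x|\ge y$ this follows from $J\le j(x)$ and \eqref{karamata}. For $|x|<y$, use $J\le CH^2/y^2$ if $H\le y/2$, and $e^{pJ}\le C(y/|x|)^p(H/y)^p$ otherwise.

\begin{lemma}\label{height}
For all $y,\tau>0$, we have $\P(\sigma_y\le\tau)\le C(y/\im z)^{p/2}\exp(C\tau\Phi(y)^2)$.
\end{lemma}

\begin{proof}
By \eqref{Jbound}, $Y_s^{-p}e^{-V_s}$ is a supermartingale up to $\sigma_y$, where $V_s=C\int_0^{s\wedge\sigma_y}a_y(X_u)\dd u$. Lemma \ref{occupation} gives $\E V_{\tau_0}\le1/2$ for $\tau_0=c\Phi(y)^{-2}$, from every starting point. The Markov property then gives $\E V_{\tau_0}^N\le N!\,2^{-N}$ (Khasminskii's argument), so $\E e^{V_\tau}\le2^{1+\tau/\tau_0}$. Now bound $\E Y_{\tau\wedge\sigma_y}^{-p/2}$ by Cauchy--Schwarz and apply Markov's inequality.
\end{proof}

\begin{lemma}\label{radius}
If $\alpha\ge1/2$, there is $\theta\in(0,1/4]$ such that $\E[\Upsilon_{\sigma_y}^2;\sigma_y\le T]\le C\Phi(y)^{-\theta}$ for $|z|\le3A$ and $y>0$.
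\end{lemma}

\begin{proof}
Let $\|z\|=(x^4+y^4)^{1/4}$ and $u(\rho)=\int_0^\rho\Phi\le C\rho^{1-\beta}$. For $\eta\in(0,1)$, consider
\[
V=\Upsilon^2\,\Phi(Y)^\theta\,\big(1+\eta\,\delta(Y)u(\|Z\|)\big).
\]
We bound its drift at $Z=z=x+iy$, writing $\rho=|z|$. A jump multiplies $\Upsilon^2\Phi(Y)^\theta$ by $\Xi=\Gamma^2(\Phi(\tilde y)/\Phi(y))^\theta$. We have $-y\Phi'/\Phi=\delta\le1$, and $\delta(ye^{-v})\le C\delta(y)e^{v/4}$ for $v\ge0$ by \eqref{delta}. Therefore
\[
(\Phi(\tilde y)/\Phi(y))^\theta-1\le C\theta\delta(y)(e^{J/2}-1).
\]
Also $\Gamma^2e^{J/2}\le(\Gamma e^J)^{1/2}\le(1+H/\rho)^{1/2}$. Separating $H\le\rho/2$ from $H>\rho/2$ and using \eqref{slit3} and \eqref{karamata}, we get
\[
\int(\Xi-1)\,\mu(\mathrm dH)\le a(\rho)\big(-cy^2/\rho^2+C\theta\delta(y)\big).
\]
The same two cases give
\[
\Xi\,\big|\delta(\tilde y)u(\|\tilde z\|)-\delta(y)u(\|z\|)\big|\le C\delta(y)\rho^{1-\beta}\min\{(H/\rho)^2,(H/\rho)^{3/4}\},
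\]
and the $\mu$-integral of the right side is at most $C\delta(y)\rho^{1-\beta}a(\rho)$. Next,
\[
\partial_x^2u(\|z\|)=-a(\|z\|)\frac{x^6}{\|z\|^6}+3\Phi(\|z\|)\frac{x^2y^4}{\|z\|^7}.
\]
Here $\|z\|\le\rho$, $x^6/\rho^6\ge1-3y^2/\rho^2$, and $\delta(y)\Phi(\|z\|)\le ya(y)\le\rho^2a(\rho)/y$. Hence $\delta(y)\partial_x^2u(\|z\|)\le a(\rho)(-\delta(y)+Cy^2/\rho^2)$. Altogether, the drift of $V$ is at most
\[
\Upsilon^2\Phi(y)^\theta a(\rho)\Big[(C\eta-c)\frac{y^2}{\rho^2}+\delta(y)\Big(-\frac\eta2+C\theta+C\rho^{1-\beta}\Big)\Big].
\]
Choose $\eta$ with $C\eta\le c$, and then $\theta$ with $C\theta\le\eta/4$. The bracket is negative for small $\rho$, and $\rho^{1-\beta}a(\rho)$ is bounded for the remaining $\rho$. So $e^{-Cs}V_s$ is a supermartingale. Since $V_0\le C$, optional stopping finishes the proof.
\end{proof}

We now turn these into bounds that are uniform in time and space. Let
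\[
W_{s,t}(y)=\sup_{w\in\HH}\min\{y,\im w\}\,|F_{s,t}'(w)|,\qquad W(y)=\sup_{t\le T}W_{0,t}(y).
\]
By the maximum principle on $\{\im w\ge y\}$, it is enough to take the supremum over $\im w\le y$. Put $b=p/20$.

\begin{prop}\label{derivative}
Let $y$ be small.
\begin{enumerate}
\item[(a)] If $s+\tau\le T$ and $\tau\Phi(y)^2\le(\log\frac1y)^{2/3}$, then
\[
\P\Big(\Omega_A,\ \sup_{s\le t\le s+\tau}W_{s,t}(y)>y^{2b}\Big)\le Cy^b .
\]
\item[(b)] If $\alpha\ge1/2$, then $\E[W(y)^4;\Omega_A]\le C\Phi(y)^{-\theta}$, and almost surely $W(y)=O(\Phi(y)^{-\theta/5})$ as $y\downarrow0$.
\end{enumerate}
\end{prop}

\begin{proof}
Work on $\Omega_A$. Suppose that $\im w\le y$ and $\omega=\im w\,|F_{s,t}'(w)|>2y$. Then $|w|\le A$. By Koebe's theorems, $F_{s,t}$ maps the disk of radius $\frac12\im w$ about $w$ onto a subset of $\{|z|\le3A\}$ of area at least $c\omega^2$. For the flow restarted at time $s$, each point of this set has $\sigma_{2y}\le t-s$ and $\Upsilon_{\sigma_{2y}}\ge\Upsilon_{t-s}\ge c\omega$.

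In (a), Lemma \ref{height} shows that $\{|z|\le3A:\sigma_{2y}\le\tau\}$ has expected area at most $Cy^{p/4}=Cy^{5b}$. So its area exceeds $cy^{4b}$ with probability at most $Cy^b$. For (b), integrating Lemma \ref{radius} over $z$ gives the moment bound. The last claim is trivial if $\Phi$ is bounded. Otherwise apply Borel--Cantelli at the points where $\Phi(y)=2^n$, and use that $W$ is monotone.
\end{proof}

\subsection{Separation at the Critical Index}\label{critical}

Throughout this subsection $\alpha=1/2$, so $\Phi$ is slowly varying at $0$ and $\delta(0+)=0$. For a half-annulus with center $x_0\in\R$ and radii $r_0<R_0$, define
\[
\sep=\inf\big\{|G_s(z)-G_s(z')|:\ s\le T,\ z,z'\in\HH\setminus K_{D_s},\ |z-x_0|\le r_0,\ |z'-x_0|\ge R_0\big\}.
\]

\begin{prop}\label{separation}
There is $\rho_0\in(0,1]$ with the following property. Suppose that $|x_0|\le3A$, $R_0\le\rho_0$, $M=\log(R_0/r_0)\ge1$ and $\Phi(r_0)\le2\Phi(R_0)$. Then $\P(\sep=0)\le C_NM^{-N}$ for every $N$.
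\end{prop}

The proof follows two semicircles along the flow, and needs two lemmas. The first describes the effect of one slit. For real $x\ne0$ and $0<\rho\le1$, let
\[
\rho^+=\sup_{|z-x|\le\rho}|\varphi_H(z)-\varphi_H(x)|,\qquad \rho^-=\inf_{|z-x|\ge\rho}|\varphi_H(z)-\varphi_H(x)|,
\]
where $z\in\HH\setminus[0,iH]$. Note that $\rho^-\le\rho^+$. Write $\one_\rho=\one_{\{|x|\ge\rho\}}$ and $j_\rho=j(x)\one_\rho$. Define an even integrable function $\chi$ by
\[
\chi(v)=|v|^{-1/4}+\big||v|-1\big|^{-1/4}\quad(|v|<20),\qquad \chi(v)=|v|^{-3/2}\quad(|v|\ge20).
\]

\begin{lemma}\label{oneslit}
There is $\cE_\rho=\cE_\rho(x,H)\ge0$ such that
\begin{equation}\label{radii}
|\rho^\pm-\rho|\le m(x)+2m(|x|-\rho),\qquad |\log(\rho/\rho^\pm)-j_\rho|\le\cE_\rho .
\end{equation}
Moreover, $\ell_\rho=j_\rho+\cE_\rho$ satisfies $|x|^{7/8}\ell_\rho\le C$, and
\begin{equation}\label{errors}
\int j_\rho e^{\ell_\rho/10}\mu(\mathrm dH)\le Ca(x)\one_\rho,\qquad \int\cE_\rho e^{\ell_\rho/10}\mu(\mathrm dH)\le Ca(\rho)\chi(x/\rho).
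\end{equation}
\end{lemma}

\begin{proof}
No point moves by more than $H$. A point within $H$ of the circle $|z-x|=\rho$ has $|z|\ge\big||x|-\rho\big|-H$, so by \eqref{slit1} it moves by at most $2m(|x|-\rho)$. The center moves by at most $m(x)$. This proves the first bound in \eqref{radii}. For the second, take
\[
\cE_\rho=\begin{cases}
C(\rho/|x|)\min\{1,H^2/x^2\},&|x|\ge20\rho,\\
C\big(m(x)+m(|x|-\rho)\big)/\rho,&|x|<20\rho,\ H\le\rho/10,\\
C+2\log(1+H/\rho),&|x|<20\rho,\ H>\rho/10.
\end{cases}
\]
In the first case, $\varphi_H$ is univalent off $[-iH,iH]$ and $\varphi_H'(x)=e^{-j(x)}$. On $|z-x|\le\rho$,
\[
\rho\,\Big|\frac{\varphi_H''(z)}{\varphi_H'(z)}\Big|=\frac{\rho H^2}{|z||z^2+H^2|}\le\frac{8\rho H^2}{|x|(x^2+H^2)}\le\frac25,
\]
and the bound follows by integration. In the second case it follows from the first bound in \eqref{radii} and $j_\rho\le m(x)/\rho$. In the third case, \eqref{slit1} gives $c\rho^2/(\rho+H)\le\rho^\pm\le\rho+2H$, and $j_\rho\le\log(1+H/\rho)$.

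In all cases $\ell_\rho\le C+3\log(1+H/\max\{|x|,\rho\})$, and $\ell_\rho\le Cx^{-2}$ for $|x|\ge20$. This bounds $|x|^{7/8}\ell_\rho$, and together with \eqref{karamata} it yields \eqref{errors}. For the last bound we also use $a(x)\le Ca(\rho)(\rho/|x|)^{1/2}$ in the first case. In the second case we use $m(d)\le H^{5/4}|d|^{-1/4}$ and Karamata's bound $\int_{H\le\rho}H^{5/4}\mu(\mathrm dH)\le C\rho^{5/4}a(\rho)$.
\end{proof}

Let $G^n_s$ be the flow that uses only the slits with $H\ge1/n$. It solves the Loewner equation with the vector field switched off on a set of times whose measure tends to $0$. By Gronwall's inequality, $G_s^n(z)\to G_s(z)$ for $z\in\HH\setminus K_{D_s}$.

For fixed $n$, define a Markov process $(X,r,R)$ started from $(x_0,r_0,R_0)$. Between the retained slits, $\mathrm dX=-\mathrm dB$ and the radii are constant. At a retained slit, with $x=X_-$,
\[
X\mapsto\varphi_H(X),\qquad r\mapsto\min\{r^+,R_0\},\qquad R\mapsto\min\{R^-,R\}.
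\]
The minima only reduce upward jumps, so the new radii still satisfy \eqref{radii}. Until $r\ge R$, all surviving points with $|z-x_0|\le r_0$ and $|z'-x_0|\ge R_0$ satisfy
\begin{equation}\label{contain}
|G_s^n(z)-B_s-X_s|\le r_s,\qquad |G_s^n(z')-B_s-X_s|\ge R_s .
\end{equation}

Let $L$ be the local time of $X$ at $0$. Call $k(x;r,R)$ \emph{admissible} if it is a finite sum of terms $c(r,R)a(x)\one_\rho$ and $c(r,R)a(\rho)\chi(x/\rho)$, where $\rho\in\{r,R\}$ and each coefficient $c$ is bounded and Lipschitz in $(\log r,\log R)$. Put $\bar k=\int_0^\infty k\dd x$. The next lemma uses the corrector method of stochastic averaging.

\begin{lemma}\label{averaging}
For admissible $k$ and every $N$,
\[
\E\sup_{s\le T}\Big|\int_0^sk(X_u;r_u,R_u)\dd u-2\int_0^s\bar k(r_u,R_u)\dd L_u\Big|^N\le C_N .
\]
The constant depends on the bounds for the coefficients, but not on $n$, $r_0$, $R_0$ or $x_0\in[-3A,3A]$.
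\end{lemma}

\begin{proof}
Let $\omega=\sum|V|^{-1/4}$, summed over the five processes $V\in\{X,X\pm r,X\pm R\}$, and let $\Theta=\int_0^T\omega\dd s$. By \eqref{radii} and \eqref{power}, $\int|\Delta V|\,\mu(\mathrm dH)\le C\omega$. Given $\epsilon>0$, cut off a multiple of $|v|^{7/4}$ close to $0$ to obtain a function $U$ with $|U|\le1$, $|U'|\le\epsilon$ and $U''(v)\ge2|v|^{-1/4}-C_\epsilon$. It\^o's formula for the five processes $U(V)$ gives $\E\Theta\le C_\epsilon'+C\epsilon\,\E\Theta$. Localizing and taking $\epsilon$ small, we find $\E\Theta\le C$ from every starting state. By the Markov property, $\E\Theta^N\le N!\,C^N$.

Now set
\[
u(x;r,R)=2\int_0^\infty\min\{|x|,v\}\,k(v;r,R)\dd v .
\]
Then $\frac12\partial_x^2u$ is $-k$ plus a point mass $2\bar k$ at $0$. From $a(x)\le C|x|^{-9/8}$ we obtain
\[
|\partial_xu|\le C|x|^{-1/8},\qquad |u|+|r\partial_ru|+|R\partial_Ru|\le C|x|^{7/8}.
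\]
Indeed, for the kernel $a(x)\one_\rho$ we have $|\rho\partial_\rho u|=2\min\{|x|,\rho\}\rho a(\rho)$. For the kernel $a(\rho)\chi(x/\rho)$ we have $|\partial_xu|\le C\rho a(\rho)(1+|x|/\rho)^{-1/2}$, and scaling gives $|\rho\partial_\rho u|\le C(|u|+|x\partial_xu|)$.

Changing first the radii and then $x$, we see that a jump of $u$ is at most
\[
C|x|^{7/8}(\ell_r+\ell_R)+C\big(|\varphi_H(x)|^{7/8}-|x|^{7/8}\big).
\]
This is bounded, and its $\mu$-integral is at most $C\omega$, by \eqref{errors} and by \eqref{power} with $\xi=1/8$. By the It\^o--Tanaka formula, the difference in the lemma consists of the increment of $u$, the sum of its jumps, and a Brownian integral with quadratic variation at most $C\Theta$. The last two have bounded moments by the Burkholder--Davis--Gundy inequalities. The same holds for $\sup|X|$, and hence for the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separation}]
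We may assume that $M$ is large. Put $\Lambda=\Phi(R_0)$ and $q(\rho)=\Lambda/\Phi(\rho)$, so that $q\le1$ on $(0,R_0]$. Dots will denote derivatives in $\log\rho$. Then $\dot q=q\delta$, and by \eqref{delta} both $\delta$ and the derivative of $\log(q\delta)$ are uniformly small when $\rho_0$ is small.

Suppose that $|\dot Q|\le2q$ and $|\ddot Q|\le2q\delta$ on $(0,R_0]$. For $\rho\in\{r,R\}$, write the jump of $Q(\rho)$ as $-\dot Q(\rho)j_\rho+\cR_\rho$. Taylor's formula and \eqref{radii} give $|\cR_\rho|\le4\ell_\rho$ and $|\cR_\rho|\le2q\cE_\rho+q\delta\ell_\rho^2e^{\ell_\rho/100}$. So \eqref{errors} gives
\begin{equation}\label{taylor}
\int|\cR_\rho|e^{|\cR_\rho|/100}\mu(\mathrm dH)\le Cq(\rho)k_\rho(x),\qquad k_\rho(x)=\delta(\rho)a(x)\one_\rho+a(\rho)\chi(x/\rho).
\end{equation}
Note that $\bar k_\rho\le C\delta(\rho)\Phi(\rho)$.

\emph{Step 1: a supermartingale.} Let $h=q-q^2/4$. For a constant $K$ to be chosen, let
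\[
S=Kq(r)+Kq(R)-\int_r^Rh(\rho)\frac{\mathrm d\rho}\rho .
\]
Then $S=Q_+(r)-Q_-(R)$ with $\dot Q_\pm=h\pm Kq\delta$. If $\rho_0$ is small in terms of $K$, then $K\delta\le1$ and \eqref{taylor} applies to $Q_\pm$, with a constant independent of $K$. Setting $v=h(R)\one_R-h(r)\one_r$, we have
\[
\Delta S=vj-K(q\delta)(r)j_r-K(q\delta)(R)j_R+\cR_r-\cR_R .
\]
Fix $y\in(0,r_0)$. Let $\sigma$ be the first time that $s=T$, or $r_s\ge R_s$, or $r_s<y$. Let $\eta\le1/500$, and apply $e^{\eta\sum t_i}\le\frac15\sum e^{5\eta t_i}$ to the five terms above. Before $\sigma$, and for $n$ large in terms of $y$, we get
\begin{gather*}
\frac1\eta\int_{H\ge1/n}(e^{\eta\Delta S}-1)\,\mu(\mathrm dH)\le1+k,\\
k=(v+C\eta v^2)a+\sum_{\rho\in\{r,R\}}q(\rho)\big(Ck_\rho-cK\delta(\rho)a\one_\rho\big).
\end{gather*}
The added $1$ accounts for the omitted slits. The negative terms vanish for $|x|<y$, so omitting these slits costs at most $C\int_{H<1/n}j(y)\,\mu(\mathrm dH)$, which tends to $0$.

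Choose $K$ so large that both terms of the sum have negative integral over $x>0$. For the first term of $k$, let $d=\Lambda(q(R)-q(r))\ge0$. Since $h\Phi=\Lambda(1-q/4)$, $0\le h(R)-h(r)\le q(R)-q(r)$ and $h(r)^2\le q(r)q(R)$, we have
\begin{align*}
\int_0^\infty va\dd x&=h(R)\Phi(R)-h(r)\Phi(r)=-d/4,\\
\int_0^\infty v^2a\dd x&=(h(R)-h(r))^2\Phi(R)+h(r)^2(\Phi(r)-\Phi(R))\le2d .
\end{align*}
Thus $\bar k\le0$ for a small fixed $\eta$. On $\{r<R\}$ the function $k$ is admissible, with bounds independent of $R_0$.

The process $\exp(\eta S_s-\eta\int_0^s(1+k)\dd u)$ is a supermartingale up to $\sigma$. By the maximal inequality and Lemma \ref{averaging},
\[
\sup_{s\le\sigma}S_s\le S_0+T+M/4
\]
outside an event of probability at most $e^{-\eta M/8}+C_NM^{-N}$. The hypothesis $\Phi(r_0)\le2\Lambda$ gives $S_0\le2K-3M/8$. Hence, with probability at least $1-C_NM^{-N}$,
\begin{equation}\label{gap}
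\int_{r_s}^{R_s}q(\rho)\frac{\mathrm d\rho}\rho\ge1\quad\text{for all }s\le\sigma .
\end{equation}
In particular $R_s\ge2r_s$ on this event.

\emph{Step 2: the outer radius.} We claim that the probability that \eqref{gap} holds and $R_\sigma<2\epsilon$ tends to $0$ with $\epsilon$, uniformly in $n$ and $y$. If $I<\infty$, then \eqref{gap} gives a deterministic positive lower bound for $R_\sigma$. If $I=\infty$, apply \eqref{taylor} to $Q(\rho)=\int_\rho^{R_0}q(t)\dd t/t$. The drift of $Q(R)$ is at most $q(R)(a\one_R+Ck_R)$, whose integral over $x>0$ is at most $C\Lambda$. By Tanaka's formula, $\E L_T\le\E|X_T|\le C$. So Lemma \ref{averaging} gives $\E Q(R_\sigma)\le C(1+\Lambda)$. The claim follows because $Q(0+)=\infty$.

\emph{Step 3: the limit.} Suppose that $s,z,z'$ witness $\sep<\epsilon$, with $\im G_s(z)>y$. Then they do the same for $G^n$, for all large $n$. If \eqref{gap} holds, then \eqref{contain} forces $s\le\sigma$ and $R_\sigma/2\le R_s-r_s<\epsilon$. Apply Fatou's lemma in $n$, and then let $y\downarrow0$ and $\epsilon\downarrow0$.
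\end{proof}

\section{Curves Generated with Time Change}\label{curves}

\subsection{Existence of the Trace}

The main result of this subsection is the following.

\begin{thm}\label{equi}
Almost surely $\{F_t:t\le T\}$ is uniformly equicontinuous on $\HH$. If $\alpha\ne1/2$, its modulus of continuity is $O(d^{\,c})$ as $d\downarrow0$, for some $c>0$.
\end{thm}

At the critical index we need to control points arbitrarily close to $\R$. The following deterministic lemma does this using derivatives at a fixed positive distance from $\R$.

\begin{lemma}\label{telescope}
Let $s=t_0<\dots<t_N=t$, $0<2y'\le y$, $w\in\HH$ and $w_l=F_{t_l,t}(w)$. Suppose that for $0\le l<N$,
\begin{enumerate}
\item[(i)] $|F_{t_l,t_{l+1}}(w_{l+1}+iy')-w_l|\le y$;
\item[(ii)] $\min\{y,\im\zeta\}\,|F_{s,t_l}'(\zeta)|\le\omega$ whenever $|\zeta-w_l|\le2y$ and $\im\zeta\ge y'$.
\end{enumerate}
Then $|F_{s,t}(w+iy')-F_{s,t}(w)|\le y'+CN\omega\log(y/y')$.
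\end{lemma}

\begin{proof}
Put $\zeta_l=F_{t_l,t_{l+1}}(w_{l+1}+iy')$ and $\zeta_l'=w_l+iy'$. Then
\[
F_{s,t}(w+iy')-F_{s,t}(w)=iy'+\sum_{l<N}\big(F_{s,t_l}(\zeta_l)-F_{s,t_l}(\zeta_l')\big).
\]
Both $\zeta_l$ and $\zeta_l'$ lie within $y$ of $w_l$. Both have height at least $y'$, since the inverse maps increase imaginary parts. Integrate (ii) along the polygonal path through $\zeta_l$, $\zeta_l+iy$, $\zeta_l'+iy$ and $\zeta_l'$.
\end{proof}

Let $y_n=\exp(-b^{-n})$, so that $y_n=y_{n+1}^b$. Let $N_n\ge1$ be the least power of $2$ with $N_n\ge T\Phi(y_{n+1})^2$, and let $\cP_n$ be the set of multiples of $T/N_n$ in $[0,T)$. These sets increase with $n$. When $\alpha=1/2$, slow variation gives $N_{n+1}=y_n^{-o(1)}$.

\begin{lemma}\label{short}
Let $\alpha=1/2$. Almost surely, for all large $n$, all $s\in\cP_n$ and all $t\in[s,s+T/N_n]$,
\begin{equation}\label{shadow}
|F_{s,t}(w+iy_{n+1})-F_{s,t}(w)|\le y_n,\qquad w\in\HH .
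\end{equation}
Moreover, $|F_{s,t}(w)-F_{s,t}(w')|\le3y_n$ whenever $|w-w'|\le y_{n+1}$.
\end{lemma}

\begin{proof}
Since $\sum N_ny_n<\infty$, Proposition \ref{derivative}(a) and Borel--Cantelli give $W_{s,t}(y_{n+1})\le y_n^2$ for all large $n$ and all such $s,t$.

Fix $\epsilon>0$. We prove \eqref{shadow} for $\im w\ge\epsilon$ by downward induction on $n$. If $y_{n+1}\le\epsilon$, it follows at once from the bound on $W_{s,t}$. Suppose that it holds for $n+1$. Cut $[s,t]$ at the points of $\cP_{n+1}$, and apply Lemma \ref{telescope} with $y'=y_{n+2}$, $y=y_{n+1}$ and $\omega=y_n^2$. After adding the segment from $w+iy_{n+2}$ to $w+iy_{n+1}$, we bound the left side of \eqref{shadow} by
\[
y_{n+2}+CN_{n+1}y_n^2\log(1/y_{n+2}).
\]
This is at most $y_n$ beyond an index that does not depend on $\epsilon$, which proves \eqref{shadow}. For the last claim, join $w+iy_{n+1}$ to $w'+iy_{n+1}$ by a segment.
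\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
For $d=|w-w'|$, integration along three segments gives
\begin{equation}\label{integrate}
|F_t(w)-F_t(w')|\le W(d)+2\int_0^dW(y)\frac{\mathrm dy}y .
\end{equation}
If $\alpha<1/2$, then $\Phi$ is bounded. Proposition \ref{derivative}(a) with $\tau=T$ and Borel--Cantelli give $W(y)=O(y^{2b})$. If $\alpha>1/2$, then Proposition \ref{derivative}(b) gives $W(y)=O(y^c)$. In both cases \eqref{integrate} finishes the proof.

Let $\alpha=1/2$. If $\Phi(y)\ge(\log\frac1y)^{10/\theta}$ for all small $y$, then $W(y)=O((\log\frac1y)^{-2})$ and \eqref{integrate} again suffices. Otherwise, writing $k=\log(1/y_n)$, there is an infinite deterministic set of $n$ for which $\Phi(y_{n+3})\le Ck^{10/\theta}$. Take $n$ large in this set, work on $\Omega_A$, and put
\[
\cP=\cP_{n+2},\qquad N=N_{n+2}\le k^C,\qquad \omega=\frac1{Nk^2},\qquad M=k^{\theta/40}.
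\]

\emph{Step 1: two likely events.} Outside an event of probability $o(1)$,
\begin{equation}\label{Wsmall}
W(y_n)\le M^{-2}.
\end{equation}
This follows from Proposition \ref{derivative}(a) if $\Phi(y_n)\le k^{1/4}$, and from the moment bound in Proposition \ref{derivative}(b) otherwise.

Call $\zeta$ \emph{wide} at time $s\in\cP$ if $y_{n+3}\le\im\zeta\le y_n$ and $\im\zeta\,|F_s'(\zeta)|\ge\omega$. By \eqref{OmegaA}, wide points satisfy $|\zeta|\le A$. Consider the dyadic Whitney squares of $\HH$ that contain a wide point. Their images under $F_s$ do not overlap, lie in a fixed disk, and have area at least $c\omega^2$. So there are at most $C\omega^{-2}$ such squares, and they are determined at time $s$.

For each such square, let $x_0$ be the real part of its center. Take all half-annuli with center $x_0$ and radii $r$ and $e^Mr$ in $[y_{n+3},y_n]$, where $\log r$ is an integer. As $s$ ranges over $\cP$, this gives at most $k^C$ half-annuli. Across each one, $\Phi$ changes by a factor of at most $k^C$. Each therefore contains a concentric half-annulus of logarithmic width at least $cM/\log k$ across which $\Phi$ changes by a factor of at most $2$.

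Apply Proposition \ref{separation} to these smaller half-annuli, for the flow restarted at time $s$ and conditionally on the past. Since its exponent is arbitrary, a union bound shows that, outside an event of probability $o(1)$, all of our half-annuli have positive separation. Let $\rho_*>0$ be smaller than $y_{n+1}$ and than these finitely many separations.

Almost surely on $\Omega_A$, there are infinitely many $n$ for which both this and \eqref{Wsmall} hold. Fix a large such $n$. It suffices to prove that, for $t\le T$ and $z,z'\in\HH\setminus K_{D_t}$,
\begin{equation}\label{goal}
|G_t(z)-G_t(z')|<\rho_*\quad\Longrightarrow\quad|z-z'|\le C/M .
\end{equation}

\emph{Step 2: no wide points near the trajectory.} Let $d(s)=|G_s(z)-G_s(z')|$, and suppose that $d(t)<\rho_*$. We claim that for $s\in\cP\cap[0,t]$, no point $\zeta$ that is wide at time $s$ satisfies
\begin{equation}\label{nowide}
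\Delta:=|\zeta-G_s(z)|+\im\zeta\le e^{-2M}\min\{d(s),y_n\}.
\end{equation}
If one did, take the center $x_0$ belonging to its square and the radius $r\in[2\Delta,2e\Delta)$. Then $r\ge y_{n+3}$ and $e^Mr\le\frac12\min\{d(s),y_n\}$. Hence $|G_s(z)-x_0|\le r$ and $|G_s(z')-x_0|\ge e^Mr$. This gives $d(t)\ge\rho_*$, a contradiction. The claim also holds with $z$ and $z'$ interchanged.

\emph{Step 3: choice of a time.} We may assume that $d(0)>y_{n+1}$. Let $t_*$ be the first time in $(\cP\cap[0,t])\cup\{t\}$ with $d(t_*)\le y_{n+1}$. Let $s_*$ be the last point of $\cP_n$ strictly before $t_*$. Then $d(s)>y_{n+1}$ for $s\in\cP\cap[0,s_*]$, and Lemma \ref{short} gives $d_*:=d(s_*)\le3y_n$. Write $F=F_{s_*}$, $w=G_{s_*}(z)$ and $w'=G_{s_*}(z')$.

Apply Lemma \ref{telescope} to the partition $\cP\cap[0,s_*]$, with $y'=y_{n+3}$ and $y=y_{n+2}$. Condition (i) is \eqref{shadow}. Consider a point $\zeta$ as in condition (ii). If $\im\zeta\le y_{n+1}^2$, then it satisfies \eqref{nowide}, so it is not wide. If $\im\zeta>y_{n+1}^2$, then \eqref{OmegaA} bounds the quantity in (ii) by $Cy_{n+2}/y_{n+1}^2\le\omega$. Therefore
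\[
|F(w+iy_{n+3})-z|\le y_{n+3}+CN\omega k\le C/k .
\]
Next consider the segment from $w+iy_{n+3}$ to $w+id_*$. Its points of height at most $e^{-2M}d_*/6$ satisfy \eqref{nowide}, so they contribute at most $Ck\omega$ to the length of its image. The other points contribute at most $CMW(y_n)$. The same bounds hold for $w'$. Finally, the image of the segment from $w+id_*$ to $w'+id_*$ has length at most $3W(y_n)$. With \eqref{Wsmall}, these estimates prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The maps $f_{D_{s-}}$ are limits of the maps $F_u$, so they have the same modulus of continuity. For $t\in[D_{s-},D_s]$, the map $f_t$ is $f_{D_{s-}}$ composed with one inverse slit map. By \eqref{slit1}, Theorem \ref{equi} therefore extends to $\{f_t:t\le D_T\}$. Since $T$ is arbitrary, Lemma \ref{criterion} gives the curve and the identity $K_t=\gamma[0,t]$.

For $t<t'$, the point $\gamma(t')$ is the image under $f_t$ of a point of the hull restarted at time $t$. By \eqref{size}, that point is within $C(\sqrt{t'-t}+\sup_{[t,t']}|\lambda-\lambda(t)|)$ of $\lambda(t)$. The time change $E$ is locally H\"older \cite[Lemma 4.3]{KLS}, and hence so is $\lambda$. For $\alpha\ne1/2$ it follows that $\gamma$ is locally H\"older.
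\end{proof}

\subsection{Double Points and Phases}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If the real point $\epsilon\sqrt\tau$ is not in $K_{D_\tau}$, then its trajectory $X$ stays positive. So $\sup_{[0,\tau]}B\le\epsilon\sqrt\tau+\Pi_\tau$. By Lemma \ref{occupation}, this has probability at most $C\epsilon+o(1)$ as $\tau\downarrow0$. The sets $K_t\cap\R$ are increasing intervals. By symmetry, almost surely they are neighborhoods of $0$ for all $t>0$.

At a jump time $s$ of $D$, the curve traces the simple arc $f_{D_{s-}}(B_s+i[0,H])$ during $[D_{s-},D_s]$. These are the intervals on which $E$ is constant. By the strong Markov property, the curve restarted at $D_s$ immediately covers a real neighborhood of $B_s$. For $|x|<H$,
\[
f_{D_s}(B_s+x)=f_{D_{s-}}\big(B_s+i\sqrt{H^2-x^2}\big),
\]
so $\gamma$ immediately revisits points of the arc. Jump times are dense. Hence every interval on which $E$ is not constant contains some $[D_{s-},D_s]$ in its interior.
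\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
\emph{The case $I=\infty$.} Fix $z\in\HH$. Let $\pi_y$ be the probability density on $(0,\infty)$ proportional to $a_y$. Let $U_y$ be the even $C^1$ function with $U_y(0)=0$ and $U_y''(x)=2\pi_y(|x|)$, so that $0\le U_y(x)\le2|x|$. For $\tilde y<y$, the ratio $a_{\tilde y}/a_y$ is nonincreasing on $(0,\infty)$, because $x^pa(x)$ is. So $\int_0^x\pi_{\tilde y}\ge\int_0^x\pi_y$, and $U_{\tilde y}\ge U_y$. All jumps of $U_Y(X)$ are therefore nonnegative, and It\^o's formula gives
\[
\E\int_0^{T\wedge\sigma_y}\pi_{Y_s}(|X_s|)\dd s\le2\,\E|X_{T\wedge\sigma_y}|\le C_z .
\]
Let $Q(y)=\int_y^{\im z}\mathrm dv/(v\Phi(v))$. A jump of $Q(Y)$ is at most $J/\Phi(Y_-)$. By \eqref{Jbound}, its drift is at most $C\pi_Y(|X|)$. Hence $\P(\sigma_y\le T)\le C_z/Q(y)$, which tends to $0$ as $y\downarrow0$. By Fubini's theorem, the hulls have zero area.

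Being the range of a curve, $K_t$ is compact, connected and locally connected. Its complement in $\mathbb C$ is connected, so a Jordan curve in $K_t$ would enclose an open subset of $K_t$. Thus $K_t$ is a dendrite.

\smallskip
\emph{The case $I<\infty$.} Now $\Phi$ is unbounded and $\alpha\ge1/2$. Since the hulls increase, it suffices to show that $K_{D_\tau}$ has an interior point with probability tending to $1$ as $\tau\downarrow0$. Every event $\mathcal A$ satisfies $\E[|B_\tau|;\mathcal A]\ge c\sqrt\tau\,\P(\mathcal A)^2$, and so
\begin{equation}\label{small}
\E[|B_\tau|;\mathcal A]\le C\tau^{1-\beta/2}\quad\Longrightarrow\quad\P(\mathcal A)\le C'\tau^{(1-\beta)/4}.
\end{equation}

Suppose first that $\alpha>1/2$ and $|z|\le1$. By \eqref{slit3}, the drift of $Y^{\alpha-1/2}$ is at most
\[
-cY^{\alpha-1/2}a(|Z|)\le-cY^{\alpha-1/2}a(Y)\frac{Y^2}{|Z|^2}\le-c'\frac{Y^2}{|Z|^3}.
\]
Since $\partial_x^2|z|=y^2/|z|^3$, the process $|Z|+CY^{\alpha-1/2}-\Pi$ is a supermartingale up to each $\sigma_y$. Also $|B|\le|z|+|Z|+\Pi$. Lemma \ref{occupation} gives
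\[
\E[|B_\tau|;z\notin K_{D_\tau}]\le2|z|+C|z|^{\alpha-1/2}+C\tau^{1-\beta/2}.
\]
Apply \eqref{small} and average over $z$ in a sufficiently small half-disk. This shows that $K_{D_\tau}$ has positive area with probability $1-o(1)$. The image of the disk under a H\"older continuous conformal map has a boundary of Hausdorff dimension less than $2$ \cite{JM}. By Theorem \ref{equi} and a M\"obius change of coordinates, $\partial(\HH\setminus K_{D_\tau})$ has zero area. So a hull of positive area has an interior point.

Suppose next that $\alpha=1/2$. Use the process $(X,r,R)$ and the stopping time $\sigma$ of Section \ref{critical}, with $x_0=0$ and $\tau<T$. Apply \eqref{taylor} to $Q(\rho)=\int_0^\rho q(v)\dd v/v$. Before $\sigma$ and for large $n$, the drift of $Q(r)$ is at most $1+q(r)(-a\one_r+Ck_r)$. When $R_0$ is small, the second term has integral at most $-\Lambda/2$ over $x>0$. Since $Q\ge0$, Lemma \ref{averaging} gives
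\[
\E L_{\sigma\wedge\tau}\le\int_0^{r_0}\frac{\mathrm dv}{v\Phi(v)}+\frac C{\Phi(R_0)} .
\]
By slow variation, we can choose $r_0$ and $R_0$ so that the right side is at most $\tau$, $\Phi(r_0)\le2\Phi(R_0)$, and $M\ge1/\tau$. Tanaka's formula gives
\[
\E|B_{\sigma\wedge\tau}|\le\E L_{\sigma\wedge\tau}+2\,\E\,\Pi_\tau\le C\tau^{1-\beta/2}.
\]
By \eqref{small} and \eqref{gap}, with probability $1-o(1)$ we have $\sigma\le\tau$ and $r_\sigma<\min\{y,R_\sigma\}$. The error is uniform in $y$ and in $n\ge n(y)$. On this event, \eqref{contain} shows that no surviving $z$ with $|z|\le r_0$ has $\im G^n_\tau(z)\ge y$. Let $n\to\infty$ and then $y\downarrow0$. We conclude that $K_{D_\tau}$ contains $\{z\in\HH:|z|\le r_0\}$ with probability $1-o(1)$.
\end{proof}

\subsection{Examples}

\noindent{\bf Example 1}: Let $\psi(u)=u^\alpha$, or let $\psi(u)=(u+c)^\alpha-c^\alpha$ with $c>0$. As $y\downarrow0$, the integral $\int_y^1\psi(x^{-2})\dd x$ is bounded if $\alpha<1/2$, is comparable to $\log(1/y)$ if $\alpha=1/2$, and is comparable to $y^{1-2\alpha}$ if $\alpha>1/2$. So $I<\infty$ exactly when $\alpha>1/2$. This proves Corollary \ref{stable}.

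\smallskip
\noindent{\bf Example 2}: Both phases occur at index $1/2$. Suppose that $\nu(x,\infty)\sim x^{-1/2}(\log\log\frac1x)^\eta$ as $x\downarrow0$, where $\eta\in\R$. Then
\[
\int_y^1\psi(x^{-2})\dd x\asymp\log\tfrac1y\,\big(\log\log\tfrac1y\big)^\eta .
\]
The hulls are dendrites for $\eta\le1$, and the curve is spacefilling for $\eta>1$.

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CR} Z.-Q. Chen and S. Rohde, Schramm--Loewner equations driven by symmetric stable processes, \emph{Comm. Math. Phys.} 285 (2009).

\bibitem{FS} P.~K. Friz and A. Shekhar, On the existence of SLE trace: finite energy drivers and non-constant $\kappa$, \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{Grey} D.~R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, \emph{J. Appl. Probab.} 11 (1974).

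\bibitem{GW} Q.-Y. Guan and M. Winkel, SLE and $\alpha$-SLE driven by L\'evy processes, \emph{Ann. Probab.} 36 (2008).

\bibitem{HL} M.~B. Hastings and L.~S. Levitov, Laplacian growth as one-dimensional turbulence, \emph{Physica D} 116 (1998).

\bibitem{JM} P.~W. Jones and N.~G. Makarov, Density properties of harmonic measure, \emph{Ann. of Math.} 142 (1995).

\bibitem{KLS} K. Kobayashi, J. Lind and A. Starnes, Effect of random time changes on Loewner hulls, \emph{Rev. Mat. Iberoam.} 36 (2020); arXiv:1802.09466.

\bibitem{Lawler} G.~F. Lawler, \emph{Conformally Invariant Processes in the Plane}, American Mathematical Society, 2005.

\bibitem{LSW} G.~F. Lawler, O. Schramm and W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).

\bibitem{MSY} V. Margarint, A. Shekhar and Y. Yuan, On Loewner chains driven by semimartingales and complex Bessel-type SDEs, arXiv:2106.15429.

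\bibitem{PS1} E. Peltola and A. Schreuder, Loewner traces driven by L\'evy processes, arXiv:2407.06144.

\bibitem{PS2} E. Peltola and A. Schreuder, On the geometry of locally growing Loewner chains, arXiv:2607.01142.

\bibitem{RS} S. Rohde and O. Schramm, Basic properties of SLE, \emph{Ann. of Math.} 161 (2005).

\bibitem{Yuan} Y. Yuan, Refined regularity of SLE, arXiv:2109.12992.

\end{thebibliography}

\end{document}
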